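\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\act}[1]{\textsf{#1}}
\newcommand{\Reg}{\operatorname{Reg}}

\title{Experimentation and Subgame Confirmation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which outcomes persist when patient, long-lived Bayesian agents learn to play a game of perfect information. Fudenberg and Levine (2006) conjectured that only subgame-confirmed equilibria do. We disprove the conjecture with a two-player, four-move game and uniform priors. In games where no player moves twice on a path, for which the conjecture was recently proved, we establish the converse for generic payoffs: the persistent outcomes are exactly the subgame-confirmed ones when populations may contain several priors, and one prior per population suffices for pure equilibria. The converse rests on a bound on incomplete learning. The long-run share of agents who use a strictly inferior strategy is of smaller order than $1-\delta$, where $\delta$ is the discount factor.
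\end{abstract}

\section{Introduction}

People who learn from experience see what others do only in the situations that actually arise. False beliefs about other situations last until someone tests them, and whether a test is worthwhile depends on how often its result will be useful. \citet{fl93b} model this tradeoff with overlapping generations of Bayesian agents, and study the limits of steady states as agents become first long-lived and then patient. These \emph{patiently stable} states are Nash equilibria. Which Nash equilibria are they?

\citet{fl06} propose \emph{subgame-confirmed equilibrium} as the answer: play should be Nash, and it should be self-confirming in each subgame that begins one step off the path. They study \emph{simple} games, which have perfect information and no player who moves twice on a path. In simple games where no player has tied payoffs, they show that a subgame-confirmed outcome is patiently stable if the equilibrium is \emph{nearly pure}, which excludes randomization by Nature on the path and by players off it. They also conjecture that subgame confirmation is necessary for patient stability in the wider class of games with identified deviators. \citet{lp26} prove necessity for simple games. Two questions remain: is the condition necessary beyond simple games, and is it sufficient without near purity?

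The answer to the first question is no. Theorem \ref{thm:counter} gives a game of perfect information, with two players who each move twice, in which a patiently stable outcome is not the outcome of any subgame-confirmed equilibrium. The priors are independent and uniform. A player who enters a subgame as an experiment goes on experimenting inside it. His opponent learns this correctly, and responds to behavior that would not survive if the subgame were played for its own sake.

The answer to the second question is yes for generic payoffs, provided that priors may differ within a population when the equilibrium calls for mixing (Theorem \ref{thm:suff} and Corollary \ref{cor:char}). The difficulty is that randomness on the path gives some agents misleading samples, after which they leave the path for life. Off-path nodes are then reached at a rate that does not vanish as lifetimes grow. If this rate were large relative to $1-\delta$, the players at those nodes would have reason to test the false beliefs that support the equilibrium. Theorem \ref{thm:lock} shows that the rate is $O((1-\delta)^{1+c})$ for some $c>0$. Proposition \ref{prop:bandit} computes the exact exponent in a two-armed bandit, and shows that no single $c>0$ works in all games.

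\subsection{Related Work}

\paragraph{Steady-state learning.}
The model is that of \citet{fl93b,fl06}, and self-confirming equilibrium is due to \citet{fl93a}. The proof of Theorem \ref{thm:suff} follows the plan of \citet{fl06}: choose priors that support the equilibrium, show that rarely reached players do not experiment, and find a fixed point nearby. The new ingredient is Theorem \ref{thm:lock}. The necessity half of Corollary \ref{cor:char} is the result of \citet{lp26}; we include a proof only because we need it for populations with several priors. \citet{fh26} discuss failures of equilibrium predictions under priors that are correlated across information sets. Our counterexample uses no correlation.

\paragraph{Responses to experiments.}
\citet{fh18} use the relative frequencies of experiments to select among equilibria of signaling games; see also \citet{offpath26}. Developing a remark of \citet{fl93b}, \citet{cfh22} show that agents may experiment with dominated strategies and that opponents may best respond to this. Theorem \ref{thm:counter} uses a related force. Here, however, the experimenter has a cheaper way to enter the subgame, and the work lies in showing that he does not use it too often.

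\paragraph{Incomplete learning.}
\citet{roth74} and \citet{bl00} show that an optimizing agent can settle on an inferior arm. \citet{fg21} derive polynomial tails for the regret of undiscounted bandit algorithms, and their exponent for Bernoulli rewards is the one we obtain for discounted Bayesian policies. Our posterior bounds build on \citet{df90}. We bound values from below by policies that test and then commit, as in \citet{russo21}.

\section{Static Environment}\label{sec:static}

\subsection{Primitives and running example}

Fix a finite game of perfect information with $m$ decision nodes. Each node $x$ belongs to a player or to Nature, and has a set $A(x)$ of at least two actions. Player $i$ receives $u_i(z)$ at terminal node $z$. Except in Section \ref{sec:twice}, we normalize payoffs to lie in $[0,1]$. The game is \emph{simple} if no player moves twice on any path.

A profile $\pi$ specifies $\pi_x\in\Delta(A(x))$ at each node, with Nature's components given. Mixed strategies induce such a profile in the usual way, and in a simple game $\pi_x$ is the marginal distribution of the action planned at $x$. The \emph{outcome} of $\pi$ is the induced distribution of terminal nodes. Let $P_\pi(x)$ be the probability of reaching $x$, let $P_\pi(y\mid a)$ be the probability of reaching $y$ after action $a$, and let $u_i(a,\pi)$ be the expected payoff after $a$. A node is \emph{on the path} if $P_\pi(x)>0$. It is \emph{one step off the path} if it is not on the path but its immediate predecessor is.

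\begin{example}[A noisy outside option]\label{ex:running}
Player 1 chooses \act{Out} or \act{In}. After \act{Out}, Nature pays him $0$ or $1$ with equal probability. After \act{In}, player 2 chooses \act{Down}, with $(u_1,u_2)=(1/4,1/2)$, or \act{Across}. After \act{Across}, player 3 chooses \act{Left}, with $(u_1,u_2,u_3)=(3/4,1,1)$, or \act{Right}, with $(1/8,0,0)$. The other payoffs are irrelevant.
\end{example}

\subsection{Subgame-confirmed equilibrium}

Players do not know the probabilities of Nature's moves, so they form beliefs about Nature as they do about their opponents.

\begin{definition}
A mixed-strategy profile is \emph{self-confirming} if each pure strategy $s_i$ in its support is a best reply to some belief that is correct at all nodes reached with positive probability when $s_i$ is played. It is a \emph{subgame-confirmed equilibrium} if it is a Nash equilibrium and is self-confirming in each subgame that starts one step off the path.
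\end{definition}

These conditions are explicit in a simple game. A profile is Nash if and only if only optimal actions are used at the players' nodes on the path. A player who chooses $a$ at $x$ sees nothing that follows another action $b$ at $x$, so he may expect $b$ to give $\underline u_i(b)$, his lowest terminal payoff after $b$. Hence a profile is self-confirming in a subgame if and only if
\begin{equation}\label{eq:sce}
u_i(a,\pi)\ge \underline u_i(b)\qquad\text{for all }a\in\operatorname{supp}\pi_x\text{ and }b\in A(x)\setminus\{a\}
\end{equation}
at every node $x$ of every player $i$ that is reached with positive probability from the root of the subgame.

In Example \ref{ex:running}, $(\act{Out},\act{Down},\act{Left})$ is subgame-confirmed, because player 2 may fear \act{Right}. It is not subgame perfect, and it is not nearly pure.

\begin{definition}
A subgame-confirmed equilibrium of a simple game is \emph{strict} if each player has a unique optimal action at each of his nodes on the path, and \eqref{eq:sce} holds strictly in each subgame that starts one step off the path.
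\end{definition}

Strictness allows players to mix off the path, and allows Nature to randomize anywhere. The next result shows that it is generically no restriction on outcomes.

\begin{lemma}\label{lem:generic}
Fix the tree of a simple game and Nature's probabilities. For Lebesgue-almost all payoffs, every pure subgame-confirmed equilibrium is strict, and every subgame-confirmed equilibrium has the same outcome as a strict one.
\end{lemma}

\section{Dynamic Environment and Long-Run Behavior}\label{sec:dynamic}

\subsection{Dynamic environment}

Each player role is filled by a unit mass of agents who live for $T$ periods, with mass $1/T$ of each age. In each period every agent chooses a pure strategy, is matched at random, and observes the terminal node of his own match. He believes that he faces a fixed, unknown profile $\theta$ at the nodes that are not his own.

\begin{assumption}[Independent non-doctrinaire priors]
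Each population consists of finitely many \emph{types} with fixed shares. The prior of each type is independent across nodes, and each marginal has a continuous density that is positive on the interior of the simplex.
\end{assumption}

Priors are \emph{homogeneous} if each population has one type, as in \citet{fl06}. Each type follows a deterministic policy that maximizes expected lifetime payoff with discount factor $\delta$. Throughout, $\delta\ge1/2$ and
\[
L:=\log\frac{1}{1-\delta}.
\]
Write $g_t$ for an agent's posterior at the start of period $t$ of his life and $s_t$ for his strategy in that period. Let $\bar\PP_\pi$ and $\bar\E_\pi$ refer to an agent who faces $\pi$ and whose age $t$ is uniform on $\{1,\dots,T\}$.

The \emph{aggregate response} of a population is the $\bar\PP_\pi$-distribution of $s_t$, averaged over types. It is a polynomial in the opponents' strategies. A \emph{steady state} is a mixed-strategy profile that equals its aggregate response.

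\begin{definition}
An outcome is \emph{patiently stable} for given priors if it is the outcome of a limit $\lim_{j}\lim_{k}\pi^{j,k}$, where $\pi^{j,k}$ is a steady state for $(\delta_j,T_{j,k})$ and some optimal policies, $T_{j,k}\to\infty$ for each $j$, and $\delta_j\to1$.
\end{definition}

\subsection{Patience and lock-in}

Let $G(s,\pi):=\max_{s'}u_i(s',\pi)-u_i(s,\pi)$ be player $i$'s loss from using strategy $s$ against $\pi$.

\begin{theorem}[Lock-in is rarer than $1-\delta$]\label{thm:lock}
Fix a game of perfect information, a type, and $\gamma\in(0,1]$. There is $C<\infty$ such that, for all $\delta$ and all optimal policies,
\[
\limsup_{T\to\infty}\ \sup_\pi\ \bar\PP_\pi\big(G(s_t,\pi)\ge\gamma\big)\le C\big[(1-\delta)L\big]^{1+\gamma/(16m)} .
\]
\end{theorem}

An agent stops experimenting only when he assigns probability of order at most $(1-\delta)L$ to having a much better strategy. So if he settles on an inferior one, he assigns that little probability to a whole neighborhood of the truth. The usual martingale inequality bounds the chance of this by a multiple of $(1-\delta)L$, which is too weak for our purposes. The improvement comes from the fact that the neighborhood contains profiles that fit a misleading sample better than the truth does.

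\begin{proposition}[The exact exponent in a bandit]\label{prop:bandit}
Suppose a single player chooses between a sure payoff $v\in(0,1)$ and a move of Nature that pays $1$ with probability $p\in(v,1)$ and $0$ otherwise. Let $S(\delta)$ be any limit point, as $T\to\infty$, of the share of agents who take the sure payoff. Then
\[
\lim_{\delta\to1}\frac{\log S(\delta)}{\log(1-\delta)}=\frac{\log(1-p)}{\log(1-v)} .
\]
\end{proposition}

The exponent exceeds one, but tends to one as $p\downarrow v$. It is determined by the most extreme sample, an unbroken run of failures.

\subsection{Patiently stable outcomes of simple games}

\begin{theorem}[Sufficiency without near purity]\label{thm:suff}
In a simple game, the outcome of every strict subgame-confirmed equilibrium is patiently stable for some Dirichlet priors. If the players' strategies are pure, the priors can be taken to be homogeneous.
\end{theorem}

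In Example \ref{ex:running}, some player 1s are unlucky with \act{Out} and play \act{In} for the rest of their lives, so a long-lived player 2 moves very many times. But by Theorem \ref{thm:lock}, the wait between his moves is much longer than his planning horizon $1/(1-\delta)$. He therefore acts almost myopically, and with a pessimistic prior he is unlikely ever to try \act{Across}.

\begin{proposition}[Necessity; \citealp{lp26}]\label{prop:nec}
In a simple game, every patiently stable outcome is the outcome of a subgame-confirmed equilibrium.
\end{proposition}

Lemma \ref{lem:generic}, Theorem \ref{thm:suff}, and Proposition \ref{prop:nec} together give a characterization.

\begin{corollary}\label{cor:char}
Fix the tree of a simple game and Nature's probabilities. For almost all payoffs, an outcome is patiently stable for some priors if and only if it is the outcome of a subgame-confirmed equilibrium. Homogeneous priors suffice for the outcomes of pure subgame-confirmed equilibria.
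\end{corollary}

\section{Players Who Move Twice}\label{sec:twice}

We now show that necessity fails outside of simple games. Consider the following game, where $M>1$. The players move in turn, and each move is observed, so any deviator is identified. Neither player has tied payoffs.

\begin{center}
\begin{tabular}{ccll}
\hline
Node & Player & First action & Second action\\
\hline
$x_1$ & 1 & \act{Out}: $(0,-2)$ & \act{In}: go to $x_2$\\
$x_2$ & 2 & \act{Down}: $(1,0)$ & \act{Across}: go to $x_3$\\
$x_3$ & 1 & \act{Safe}: $(-2,-1)$ & \act{Risky}: go to $x_4$\\
$x_4$ & 2 & \act{Left}: $(-3,M)$ & \act{Right}: $(3,M-1)$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[Subgame confirmation is not necessary]\label{thm:counter}
In this game, \act{Out} is not the outcome of any subgame-confirmed equilibrium. For all sufficiently large $M$, it is patiently stable when all agents have independent uniform priors.
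\end{theorem}

If the subgame at $x_2$ were played for its own sake, player 1 would learn to avoid \act{Risky}, and player 2 would then learn to play \act{Down}. This would make \act{In} profitable. In the steady states we construct, player 1 enters only as an experiment, and he stops entering once he is convinced that \act{Right} is unlikely. His expected numbers of entries and of \act{Risky} choices are both of order $L$. So player 2 meets \act{Risky} in a share of the entries that is bounded away from zero, and he is right to play \act{Across}.

\section{Conclusion}

Subgame confirmation describes patient learning exactly in generic simple games, and it fails as a necessary condition once a deviator can move again. We have not characterized the stable outcomes under homogeneous priors when deterrence requires players to mix off the path. Nor have we identified the right condition for general games of perfect information. Theorem \ref{thm:counter} suggests that it must keep track of how a deviator divides his experiments.

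\appendix

\section{Appendix: Proofs from Section \ref{sec:static}}

\subsection{Proof of Lemma \ref{lem:generic}}

\paragraph{Step 1: Ties.}
Discard the finitely many hyperplanes of payoffs on which one of the following holds: a player is indifferent between two terminal nodes; $u_i(a,s)=u_i(b,s)$; or $u_i(a,s)=u_i(z)$. Here $a\ne b$ are actions at a node of $i$, $s$ is a pure profile of the players, and $z$ follows $b$. Then every pure subgame-confirmed equilibrium is strict. Moreover, in a Nash equilibrium no player mixes on the path, since a last such node would give a tie.

\paragraph{Step 2: Strict punishments.}
Fix an action $a$ of player $i$. Let $w_a(u)$ be the infimum of $u_i(a,\pi)$ over the profiles that satisfy \eqref{eq:sce} in the subgame after $a$, and let $w_a^s(u)$ be the infimum over those that satisfy it strictly. Both functions are semialgebraic, hence measurable. We claim that they agree almost everywhere. This is trivial if no player moves after $a$.

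Otherwise, fix an open convex set of payoffs on which each player's strict ranking of terminal nodes is constant. Let $d_j(z)=1$ if $z$ is player $j$'s worst terminal node after one of his actions in the subgame, and $d_j(z)=0$ otherwise. Since the game is simple, $d_i=0$, and exactly one terminal node with $d_j(z)=1$ follows each action of $j$ in the subgame.

Suppose $\pi$ satisfies \eqref{eq:sce} at $u+td$, where $t>0$ and both $u$ and $u+td$ lie in the set. Moving to $u$ lowers the right side of each inequality by $t$. It lowers the left side by less, unless the action leads surely to its worst terminal node, in which case the inequality is already strict because there are no ties. Hence
\[
w_a(u)\le w^s_a(u)\le w_a(u+td).
\]
So $w_a$ is monotone on each line in direction $d$, and equals $w_a^s$ at all but countably many points of the line. Fubini's theorem proves the claim.

\paragraph{Step 3: Conclusion.}
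Since $w_a$ depends only on payoffs after $a$, almost everywhere it differs from $u_i(b,s)$ for every other action $b$ at the same node and every pure $s$. Take a subgame-confirmed equilibrium and an unused action $a$ at a player's node on the path. By Step 1 the equilibrium payoff there is one of the numbers $u_i(b,s)$, and it is at least $w_a(u)$. So it strictly exceeds $w_a^s(u)$. We can therefore replace play after $a$ by a profile that satisfies \eqref{eq:sce} strictly and makes $a$ strictly inferior. After a zero-probability move of Nature, use the backward induction profile. \qed

\section{Appendix: Proofs from Section \ref{sec:dynamic}}

Write $|\cdot|$ for the $\ell^1$ norm, $B_\varepsilon(p)$ for the closed ball around $p$ in the simplex, and $R(\cdot\Vert\cdot)$ for relative entropy. For each node $y$ that is not the agent's, draw in advance an i.i.d.\ \emph{list} of actions with law $\pi_y$, independently across nodes. His $n$th visit to $y$ reads the $n$th entry. Posteriors remain independent across nodes.

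Let $Q_{s,\theta}$ be the distribution of the terminal node when $s$ is played against $\theta$. Coupling two plays until they first differ gives
\begin{equation}\label{eq:couple}
|Q_{s,\theta}-Q_{s,\pi}|\le\sum_y P_{s,\pi}(y)\,|\theta_y-\pi_y| ,
\end{equation}
and expected payoffs differ by at most half this amount. The same holds for play after a given action. In particular, $|G(s,\theta)-G(s,\pi)|\le\sum_y|\theta_y-\pi_y|$.

\subsection{Proof of Theorem \ref{thm:lock}}

\begin{lemma}\label{lem:post}
Let $g$ be a full-support prior on $\Delta(A)$, let $g^n$ be the posterior after $n$ observations with empirical distribution $\hat p$, and let $\varepsilon\in(0,1]$.
\begin{enumerate}
\item[(i)] For each $n$, $g^n(B_\varepsilon(p))$ is bounded away from zero over all $p$ and all samples.
\item[(ii)] $g^n(B_\varepsilon(\hat p))\to1$ as $n\to\infty$, uniformly over samples.
\item[(iii)] Let $W:=\sup_n 1/g^n(B_\varepsilon(p))$, where the observations are i.i.d.\ with law $p$. Then $\sup_p\E_p[W^{1+\varepsilon/8}]<\infty$.
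\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, a full-support measure gives all balls of a fixed radius a mass bounded away from zero. Applying this to $\prod_a\theta(a)^n\,g(d\theta)$ proves (i).

The posterior is proportional to $e^{-nR(\hat p\Vert\theta)}g(d\theta)$, and the normalizing constant is at most one. For $\eta\in(0,1)$, let $\eta':=-\log(1-\eta)$ and $\Delta_\eta(p'):=(1-\eta)p'+\eta\Delta(A)$. Then $\varphi(\eta):=\inf_{p'}g(\Delta_\eta(p'))>0$. On $\Delta_\eta(p')$ we have $\theta\ge(1-\eta)p'$, so
\begin{equation}\label{eq:lower}
g^n(\Delta_\eta(p'))\ge\int_{\Delta_\eta(p')}e^{-nR(\hat p\Vert\theta)}g(d\theta)\ge\varphi(\eta)\,e^{-n(R(\hat p\Vert p')+\eta')}.
\end{equation}
Taking $p'=\hat p$ shows that the normalizing constant is at least $\varphi(\eta)e^{-n\eta'}$. By Pinsker's inequality, $R(\hat p\Vert\theta)\ge\varepsilon^2/2$ outside $B_\varepsilon(\hat p)$. Choosing $\eta'<\varepsilon^2/2$ proves (ii).

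For (iii), parts (i) and (ii) bound $1/g^n(B_\varepsilon(p))$ by a constant when $n=0$ or $|\hat p-p|\le\varepsilon/2$. Otherwise $R:=R(\hat p\Vert p)\ge\varepsilon^2/8$. Let $\lambda:=\varepsilon/4$ and $p':=(1-\lambda)p+\lambda\hat p$. Fix $\eta\le\varepsilon/4$ with $\eta'\le\lambda\varepsilon^2/16$. Then $\Delta_\eta(p')\subset B_\varepsilon(p)$, and $R(\hat p\Vert p')\le(1-\lambda)R$ by convexity. So \eqref{eq:lower} gives
\[
1/g^n(B_\varepsilon(p))\le\varphi(\eta)^{-1}e^{n(1-\lambda/2)R}.
\]
There are at most $(n+1)^{|A|}$ values of $\hat p$, and each has probability at most $e^{-nR}$. Raise the last bound to the power $1+\lambda/2=1+\varepsilon/8$, and bound the supremum over $n$ by a sum. These samples contribute at most
\[
\varphi(\eta)^{-2}\sum_{n\ge1}(n+1)^{|A|}e^{-n\lambda^2\varepsilon^2/32}<\infty .\qedhere
\]
\end{proof}

Define the agent's error at node $y$, and his error along the path of his current strategy, by
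\[
d_t(y):=\int|\theta_y-\pi_y|\,g_t(d\theta),\qquad e_t:=\sum_yP_{s_t,\pi}(y)\,d_t(y).
\]
By Lemma \ref{lem:post}(ii) and the law of large numbers, the expected error after reading $k$ entries of a list is at most $\omega(k)$, for some sequence $\omega(k)\downarrow0$ that does not depend on $\pi$ or $y$. Let $\Omega(n):=\sum_{k<n}\omega(k)$, interpolated linearly. Then $\Omega$ is nondecreasing and concave, and $\Omega(n)/n\to0$. The expectation of $\sum_tP_{s_t,\pi}(y)d_t(y)$ is the expected sum of $d_t(y)$ over the periods in which $y$ is visited. Hence
\begin{equation}\label{eq:error}
\bar\E_\pi[e_t]\le m\,\Omega(T)/T .
\end{equation}

\begin{lemma}\label{lem:settle}
For each $\gamma>0$ there is $C_\gamma$ such that, for every $\delta$,
\[
\lim_{T\to\infty}\ \sup_\pi\ \bar\PP_\pi\Big(g_t\{\theta:G(s_t,\theta)\ge\gamma\}>C_\gamma(1-\delta)L\Big)=0 .
\]
\end{lemma}

\begin{proof}
Let $V_H(g)$ be $1-\delta$ times the optimal payoff with belief $g$ and $H$ periods left, and let $V:=V_\infty$. Then $V-\delta^H\le V_H\le V$, and $V$ is $1$-Lipschitz in total variation. By Bayes' rule and \eqref{eq:couple}, the agent expects his belief to move in total variation by
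\begin{equation}\label{eq:move}
\tfrac12\int|Q_{s_t,\theta}-Q_{s_t,g_t}|\,g_t(d\theta)\le e_t ,
\end{equation}
where $Q_{s,g}:=\int Q_{s,\theta}\,g(d\theta)$. With $H=T-t+1$, the Bellman equation therefore gives $V(g_t)-\delta^H\le(1-\delta)u_i(s_t,g_t)+\delta V(g_t)+e_t$. That is,
\begin{equation}\label{eq:option}
V(g_t)-u_i(s_t,g_t)\le\frac{e_t+\delta^{T-t+1}}{1-\delta}.
\end{equation}

For a lower bound on $V$, fix $s$. By Hoeffding's inequality, $O(L)$ plays of each pure strategy estimate all their payoffs within $\gamma/8$ with probability at least $\delta$, whatever $\theta$ is. After these plays, switch forever to the best estimate if it beats that of $s$ by more than $\gamma/2$, and otherwise play $s$ forever. When the estimates are accurate, a switch gains at least $\gamma/4$, and it occurs if $G(s,\theta)\ge\gamma$. So for a constant $C$ that depends only on $\gamma$ and the game,
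\[
V(g)-u_i(s,g)\ge\tfrac{\gamma}{4}\,g\{\theta:G(s,\theta)\ge\gamma\}-C(1-\delta)L .
\]
By \eqref{eq:error}, the $\bar\E_\pi$-mean of the right side of \eqref{eq:option} tends to zero uniformly in $\pi$. Markov's inequality completes the proof, with $C_\gamma=8C/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lock}]
Let $\varepsilon:=\gamma/(2m)$, and let $W_y$ be the variable of Lemma \ref{lem:post}(iii) for the list at $y$. If $G(s_t,\pi)\ge\gamma$, then $G(s_t,\cdot)\ge\gamma/2$ on $\prod_yB_\varepsilon(\pi_y)$, a set of posterior probability at least $1/\prod_yW_y$. By Lemma \ref{lem:settle}, the limit in the theorem is at most
\[
\sup_\pi\ \PP_\pi\Big(\prod_yW_y\ge\frac{1}{C_{\gamma/2}(1-\delta)L}\Big).
\]
The $W_y$ are independent, so their product has a uniformly bounded moment of order $1+\gamma/(16m)$. Apply Markov's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bandit}}

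Identify each distribution with its probability of success.

\paragraph{Step 1: Upper bound on $S$.}
Fix $w\in(v,p)$, and let $\gamma:=(w-v)/2$ and $k:=\log(1-p)/\log(1-w)>1$. The function $q\mapsto R(q\Vert p)-kR(q\Vert w)$ is an affine function plus $k-1$ times the Shannon entropy of $q$. It is thus concave, and is minimized at an extreme point, as in the extreme-state regime of \citet[Theorem 2]{fm26}. It is zero at $0$ and positive at $w$, so $R(q\Vert w)\le R(q\Vert p)/k$ on $[0,w]$.

Let $U:=[v+\gamma,1]$. If $\hat p\ge w$, then $g^n(U)$ is bounded away from zero by Lemma \ref{lem:post}. If $\hat p<w$, then $R:=R(\hat p\Vert p)\ge R(w\Vert p)>0$, and \eqref{eq:lower} with $p'=w$ and $\eta\le\gamma$ gives $g^n(U)\ge\varphi(\eta)e^{-n(R/k+\eta')}$. Taking $\eta$ small and summing as in Lemma \ref{lem:post}(iii) shows that $\sup_n1/g^n(U)$ has a finite moment of each order $k'<k$. Lemma \ref{lem:settle} then gives $S(\delta)=O([(1-\delta)L]^{k'})$. Let $k'\uparrow k$ and $w\downarrow v$.

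\paragraph{Step 2: Lower bound on $S$.}
Fix $\xi>0$ and let $n:=\lceil(1+\xi)L/|\log(1-v)|\rceil$. After $n$ failures and no success, $g^n(\theta>v)\le(1-v)^ne^{n\eta'}/\varphi(\eta)$. For small $\eta$ and $\delta$ near one, this is at most $(1-\delta)v/4$, and the posterior mean is at most $v/2$. Compared with always taking $v$, another trial then loses at least $v/2$ now and gains at most $v/4$ later. So an agent whose list begins with $n$ failures makes at most $n$ trials. Hence $S(\delta)\ge(1-p)^n$. Let $\xi\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:suff}}

For a node $x$ of the agent in a simple game, define
\[
\rho_t(x):=\frac{\int P_\theta(x)^2\,g_t(d\theta)}{\int P_\theta(x)\,g_t(d\theta)},\qquad
e_t(x):=\sum_{y\text{ after }s_t(x)}P_\pi(y\mid s_t(x))\,d_t(y).
\]
Thus $\rho_t(x)$ is the probability of reaching $x$ under the belief that he would hold after one more visit to $x$. It is a product with one factor for each node before $x$: the updated posterior mean of the probability of the action that leads toward $x$.

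\begin{lemma}\label{lem:rare}
In a simple game, for every node $x$ of the agent and every $b\in A(x)$,
\[
u_i(b,g_t)-u_i(s_t(x),g_t)\le\frac{\rho_t(x)\min\{1,e_t(x)\}}{1-\delta}.
\]
\end{lemma}

\begin{proof}
Let $Y_x$ be the set of nodes after $x$, and let $Y_0$ be the set of others' nodes that follow none of the agent's nodes. These sets are disjoint. Write $g^x$ and $g^0$ for the beliefs about them. Observations in $Y_0$ do not depend on his strategy, and observations in $Y_x$ depend only on his action at $x$.

Let $J^x_H(g^0,g^x)$ be the highest expected discounted payoff that can be collected at visits to $x$ in $H$ periods, using the observations in $Y_0\cup Y_x$. By induction on $H$ in the Bellman equation, the agent's value is $\sum_xJ^x_H$ plus a term that depends only on $g^0$, and the maximization separates across his nodes. Since $x$ has positive subjective probability, $s_t(x)$ maximizes
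\[
u_i(a,g_t)+\delta\,\E_a\big[J^x_{H-1}(g^{0+},g^{x+})\big].
\]
Here $g^{0+}$ is updated on reaching $x$, and $g^{x+}$ is updated on what follows $a$.

The function $J^x_{H-1}(g^{0+},\cdot)$ is a maximum of integrals of functions with values in $[0,\rho_t(x)/(1-\delta)]$. It is therefore convex, and Lipschitz in total variation with constant $\rho_t(x)/(1-\delta)$. By convexity, its expectation after $b$ is at least its value at $g^x$. As in \eqref{eq:move}, $s_t(x)$ moves $g^x$ by at most $\min\{1,e_t(x)\}$ in expectation. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\pi^*$ be a strict subgame-confirmed equilibrium. Let $X_0$ be the set of players' nodes on its path, and let $X_1$ be the set of players' nodes that it reaches with positive probability in subgames that start one step off the path. Let $3\mu\in(0,1]$ be a lower bound on the slack in all the strict inequalities. Fix $\varepsilon>0$ with $\varepsilon\le\mu/16$ and $(m+1)\varepsilon\le\mu$.

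Let $\mathcal K_\delta$ be the compact convex set of profiles $\pi$ such that
\begin{itemize}
\item at each $x\in X_0$, actions other than the equilibrium action have total probability at most $\varepsilon^2(1-\delta)$;
\item at each $x\in X_1$, $|\pi_x-\pi_x^*|\le\varepsilon$.
\end{itemize}
For $\pi\in\mathcal K_\delta$, every node $y$ on the path of $\pi^*$ has $P_\pi(y)\ge P_{\pi^*}(y)/2$. We show that the aggregate response maps $\mathcal K_\delta$ into itself.

\medskip\noindent\emph{Step 1: Priors.}
Population $i$ has one type for each choice of actions $a_x\in\operatorname{supp}\pi^*_x$ at his nodes in $X_1$, with share $\prod_x\pi_x^*(a_x)$. If the players' strategies are pure, there is one type. After $a_x$, let $\theta^0$ equal $\pi^*$. After each $b\ne a_x$ at $x$, let $\theta^0$ lead surely to $i$'s worst terminal node. At each node $y$ after such an $x$, the prior is Dirichlet with parameters $1+\Lambda\theta_y^0$. At all other nodes it is uniform.

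Fix a type, one of his nodes $x\in X_1$, and $\pi\in\mathcal K_\delta$. If $P_{\pi^*}(y\mid a_x)>0$, then $|\pi_y-\pi_y^*|\le\varepsilon$. So after $n$ entries with empirical distribution $\hat p_n$, the posterior mean at $y$ is within
\[
\varepsilon+\frac{2|A(y)|+n|\hat p_n-\pi_y|}{\Lambda+n}
\]
of $\pi_y^*$. Let $E_1$ be the event that this is at most $2\varepsilon$ for all such $y$ and all $n$. For large $\Lambda$, Hoeffding's inequality bounds the probability that $E_1$ fails by $C\sum_ne^{-c(\Lambda+n)}$, where $C$ and $c$ depend only on $\varepsilon$ and the game. Fix $\Lambda$ so that this is at most $\varepsilon/8$, and so that each $b\ne a_x$ has prior expected payoff at most $\underline u_i(b)+\varepsilon$. The priors do not depend on $\delta$ or $T$.

\medskip\noindent\emph{Step 2: Nodes on the path.}
By \eqref{eq:couple}, against $\pi\in\mathcal K_\delta$ the equilibrium action at $x\in X_0$ beats every other action by at least $2\mu$. So a strategy $s$ that deviates at $x$ has $G(s,\pi)\ge\mu P_{\pi^*}(x)$. By Theorem \ref{thm:lock}, if $\delta$ is near one and $T$ is large given $\delta$, the share of such strategies is at most $\varepsilon^2(1-\delta)$.

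\medskip\noindent\emph{Step 3: Nodes off the path.}
Fix a type and one of his nodes $x\in X_1$. On $E_1$, as long as he has used only $a_x$ at $x$, he expects $a_x$ to beat every other action by at least $\mu$. By Lemma \ref{lem:rare}, he then plans $a_x$ whenever $\rho_t(x)<\mu(1-\delta)$.

Let $y$ be the last node before $x$ on the path of $\pi^*$, and let $a'$ be the action at $y$ that leads toward $x$. Then $\pi_y(a')\le\varepsilon^2(1-\delta)$. Let $E_2$ be the event that, for every $n\ge1$, the frequency of $a'$ in the first $n$ entries at $y$ is below $\mu(1-\delta)/2$. These frequencies form a backward martingale, so by the maximal inequality $E_2$ fails with probability at most $2\varepsilon^2/\mu\le\varepsilon/8$.

Since the game is simple, his prior at $y$ is uniform. So if he has seen $a'$ in $k$ of $n$ visits to $y$, then $\rho_t(x)\le(k+2)/(n+1)$. If $x$ is reached in period $t$, then entry $n+1$ is also $a'$, and on $E_2$,
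\[
\rho_t(x)\le2\,\frac{k+1}{n+1}<\mu(1-\delta).
\]
By induction, on $E_1\cap E_2$ he never uses an action other than $a_x$ at $x$.

On the same event, in every period $\rho_t(x)<\mu(1-\delta)/2+2/(n+1)$. So he plans $a_x$ once he has visited $y$ at least $4/(\mu(1-\delta))$ times. The expected wait for this is bounded uniformly in $T$ and $\pi\in\mathcal K_\delta$. For large $T$, the share of this type who do not plan $a_x$ is therefore at most $\varepsilon/2$. Averaging over types, the response at $x$ is within $\varepsilon$ of $\pi_x^*$.

\medskip\noindent\emph{Step 4: Conclusion.}
By Brouwer's theorem, $\mathcal K_\delta$ contains a steady state for all $\delta$ near one and all large $T$. Take convergent subsequences as $T\to\infty$ and then as $\delta\to1$. The limit agrees with $\pi^*$ on $X_0$, so it has the same outcome.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}

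Let $\pi^*$ be an iterated limit of steady states $\pi=\pi^{j,k}$. By Theorem \ref{thm:lock}, $\pi^*$ is a Nash equilibrium. Consider a subgame that starts one step off its path, after action $a$ at node $x$. Suppose that $x$ is Nature's, or that no terminal node after $a$ gives the player at $x$ more than his equilibrium payoff at $x$. Then we can replace play in the subgame by a subgame-perfect equilibrium, which preserves the outcome and the Nash property. So suppose that some terminal node $z$ after $a$ gives him more. We show that $\pi^*$ satisfies \eqref{eq:sce} in the subgame.

\paragraph{Step 1: The subgame is visited often.}
By continuity, there are $\varepsilon,\gamma>0$ such that $G(s,\theta)\ge\gamma$ whenever $s(x)\ne a$, $\theta$ is within $\varepsilon$ of a fixed pure profile leading to $z$ at each node after $a$, and $\theta$ is within $2\varepsilon$ of $\pi^*$ at every other node. Suppose $\pi$ is within $\varepsilon$ of $\pi^*$ at each node, and an agent has used $a$ at most $n$ times. By Lemma \ref{lem:post}(i), he gives these $\theta$ probability at least $c_n/\prod_yW_y$, where $c_n>0$ and $W_y$ is defined with radius $\varepsilon$.

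By Lemmas \ref{lem:post}(iii) and \ref{lem:settle}, the share of agents who have used $a$ at most $n$ times and do not plan it vanishes in the iterated limit. So does the share who plan it. The expected lifetime number of uses is $TP_\pi(x)\pi_x(a)$, so this number tends to infinity.

\paragraph{Step 2: Beliefs in the subgame are correct.}
Let $x'$ be a player's node with $P_{\pi^*}(x'\mid a)>0$. By Step 1, $\bar n:=TP_\pi(x')\to\infty$. That player's number of visits to $x'$ has mean $\bar n$ and is independent of his lists after $x'$. The argument for \eqref{eq:error} and the concavity of $\Omega$ give $\bar\E_\pi[e_t(x')]\le m\,\Omega(\bar n)/\bar n\to0$.

\paragraph{Step 3: Choices in the subgame are myopic.}
Fix $\delta$ and $\eta>0$, and let $T\to\infty$. Consider the nodes $y$ before $x'$ with $P_\pi(y)>\eta$. By Lemma \ref{lem:post}(ii), their factors in $\rho_t(x')$ approach the true action probabilities in $\bar\PP_\pi$-probability, uniformly in $\pi$. The product of these true probabilities either equals $P_\pi(x')$ or is at most $\eta$, and the other factors are at most one. Since $P_\pi(x')e_t(x')\le e_t$,
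\[
\bar\E_\pi\big[\rho_t(x')\min\{1,e_t(x')\}\big]\le\bar\E_\pi[e_t]+\eta+o(1).
\]
As $\eta$ is arbitrary, the bound in Lemma \ref{lem:rare} vanishes in mean as $T\to\infty$.

Let $i$ be the player at $x'$. For every $b\in A(x')$ we have $u_i(b,g_t)\ge\underline u_i(b)$, and \eqref{eq:couple} gives $u_i(s_t(x'),\pi)\ge u_i(s_t(x'),g_t)-e_t(x')$. So Steps 2 and 3 imply \eqref{eq:sce} at $x'$ for every action in the support of $\pi^*_{x'}$. \qed

\section{Appendix: Proofs from Section \ref{sec:twice}}

Let $q$ be the probability of \act{Down} and $r$ the probability of \act{Right}. Player 1 has three reduced strategies, with payoffs
\[
u_1(\act{Out})=0,\qquad u_1(\act{Safe})=3q-2,\qquad u_1(\act{Risky})=q+(1-q)(6r-3).
\]
Let $\sigma$ be an optimal policy for the uniform prior that chooses \act{Out} whenever \act{Out} is optimal. His value is nonnegative and nondecreasing in the horizon, and \act{Out} gives neither payoff nor information. So \act{Out} is optimal only when the value is zero, and it then remains optimal. Hence he enters in the first $N$ periods of his life and never again, for some random $N\le T$. Let $N_R$ be the number of periods in which he chooses the strategy \act{Risky}.

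\begin{lemma}\label{lem:count}
Let $D:=\lceil e^{L/2}\rceil$. There are absolute constants $C_0,\beta>0$ such that, for all $\delta$ near one, all $T\ge2D$, and all true parameters with $q\le1/16$ and $r=0$,
\[
\E[N]\le C_0L\qquad\text{and}\qquad\E[N_R]\ge\beta\,\E[N].
\]
\end{lemma}

\begin{proof}
Here $C$ and $c$ denote positive absolute constants that may change from line to line, and $\delta$ is close enough to one. Let $K:=\lfloor L/10\rfloor$. Write $\PP^s$ for the agent's subjective probability over $\theta=(q,r)$ and the lists at $x_2$ and $x_4$. On $\Theta_O:=[0,\frac14]^2$, \act{Out} beats both other strategies by at least $1/2$. On $\Theta_R:=[0,\frac14]\times[\frac34,1]$, \act{Risky} does.

\medskip\noindent\emph{Step 1: Inserting a test.}
For a policy $\tau$ over any horizon, let $J(\tau,\theta)$ be its discounted payoff, and let $\Reg(\tau,\theta)\ge0$ be its shortfall from always playing the best strategy for $\theta$. Let $(s^*,\Theta^*)$ be $(\act{Out},\Theta_O)$ or $(\act{Risky},\Theta_R)$. We claim that some policy $\tau'$ satisfies
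\begin{equation}\label{eq:insert}
J(\tau',\theta)\ge J(\tau,\theta)+\mathbf 1\{\theta\in\Theta^*\}\Reg(\tau,\theta)-CL\qquad\text{for all }\theta .
\end{equation}

Use $O(L)$ periods to estimate all three payoffs within $1/8$, with error probability at most $1-\delta$. If the estimate for $s^*$ leads by at least $1/4$, play $s^*$ from then on. Otherwise run $\tau$, ignoring the test data. When the estimates are accurate, $s^*$ is adopted only if it is optimal, and it is adopted if $\theta\in\Theta^*$. Discounted payoffs are at most $3/(1-\delta)$ in absolute value, so errors cost $O(1)$. The test periods, the discounting of the delay, and the periods lost at the end of the horizon each cost $O(L)$. This proves \eqref{eq:insert}.

\medskip\noindent\emph{Step 2: He soon reads $K$ entries at $x_4$.}
Call a history of length $n$ \emph{regular} if $L\le n\le T-D$, the agent has entered in every period, he has never seen \act{Right}, and he has seen \act{Down} at most $n/8$ times. Fix such a history $h$. The Beta posterior satisfies
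\[
\PP^s(q>1/4\mid h)\le(n+1)e^{-n/32}\le e^{-cL}.
\]
Let $\nu$ be the number of further periods until $\sigma$ has read $K$ entries at $x_4$ in total, with $\nu=0$ if it has already done so.

By \eqref{eq:insert} and optimality, the posterior expectation of $\mathbf 1\{\theta\in\Theta_R\}\Reg(\sigma,\theta)$ is at most $CL$. On $\Theta_R$, each of the next $D$ periods without \act{Risky} adds at least $\delta^D/2\ge1/4$ to regret. Also, when $q\le1/4$, the first $\lceil D/2\rceil$ plays of \act{Risky} reach $x_4$ fewer than $K$ times with probability at most $e^{-cD}$. Hence $\PP^s(\theta\in\Theta_R,\ \nu>D\mid h)\le CL/D$.

Given $q$ and any history with fewer than $K$ entries read at $x_4$, the interval $[\frac34,\frac78]$ for $r$ has posterior probability at least $8^{-K}\ge e^{-L/4}$. Therefore
\begin{equation}\label{eq:soon}
\PP^s(\nu>D\mid h)\le e^{-cL}+e^{L/4}\,CL/D\le e^{-c'L}
\end{equation}
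for an absolute constant $c'>0$.

\medskip\noindent\emph{Step 3: After bad news he soon stops.}
Let $F$ be the event that the first $K$ entries at $x_4$ are all \act{Left}, whether or not they are read. Then $\PP^s(F\mid h)\ge1/(K+1)$. We claim that, with $\ell:=\lceil C_1L\rceil$ and $C_1$ a large absolute constant,
\begin{equation}\label{eq:half}
\PP^s(N\ge n+2\ell\mid h,F)\le1/2 .
\end{equation}

Define a continuation policy $\sigma'$ that simulates $\sigma$ and enters exactly when $\sigma$ does. Until it has read $K$ entries at $x_4$, it enters with \act{Risky}. Afterwards it uses \act{Risky} only when $\sigma$ does and the next entry for $\sigma$ is one that $\sigma'$ has not read. The simulation is feasible because $\sigma'$ has always read at least as many entries as $\sigma$.

Relative to \act{Safe}, reading an entry adds $-1$ or $5$ to the period's payoff. The two policies read entries beyond the $K$th at the same dates, and $\sigma'$ reads each of the first $K$ no later than $\sigma$. So their realized discounted payoffs differ by at most $5K(1-\delta^\nu)$. By \eqref{eq:soon}, $\sigma'$ is within $5K((1-\delta)D+e^{-c'L})\le e^{-cL}$ of optimal.

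Let $F'\subset F$ be the event that within $\ell$ further periods $\sigma'$ has read the first $K$ entries and found them all to be \act{Left}. On $F'$, modify $\sigma'$ after these $\ell$ periods as in Step 1, with $s^*=\act{Out}$. On $\Theta_O$, entering for $\ell$ more periods creates regret at least $\ell/4$. The modified policy cannot do better than $\sigma$, and $\delta^\ell\ge1/2$, so
\[
\frac{\ell}{4}\,\PP^s(F',\ \theta\in\Theta_O,\ N\ge n+2\ell\mid h)\le CL\,\PP^s(F\mid h)+2e^{-cL},
\]
where $C$ does not depend on $C_1$. For large $C_1$, the event on the left thus has probability at most $1/4$ given $(h,F)$.

Given $(h,F)$, the probability that $\theta\notin\Theta_O$ is at most $e^{-cL}+(3/4)^K$. If $\theta\in\Theta_O$ and $N\ge n+2\ell$, then $F'$ can fail only if fewer than $K$ of the next $\ell$ entries at $x_2$ are \act{Across}, which has probability at most $e^{-cL}$. This proves \eqref{eq:half}.

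\medskip\noindent\emph{Step 4: From subjective to true probabilities.}
From now on, $q\le1/16$ and $r=0$ are the true parameters and $\PP$ is the true probability. Fix $n$ with $L\le n\le T/4$, and let $E_n$ be the event that the histories of lengths $n,\dots,2n$ are all regular. For a regular $h$ of length $n$, iterating \eqref{eq:half} gives $\PP^s(E_n\mid h,F)\le2^{-\lfloor n/(2\ell)\rfloor}$. The event $E_n$ depends only on the first $2n$ entries of the two lists, so we bound the likelihood ratio of $\PP(\cdot\mid h)$ to $\PP^s(\cdot\mid h,F)$ on these entries.

At $x_4$ all entries are \act{Left}, and the ratio is at most $(2n+1)/(K+1)$. At $x_2$, let $j_n$ count \act{Down} among the first $n$ entries, and let $f_n$ be the Binomial$(n,q)$ mass function. The posterior density at the true $q$ is $(n+1)f_n(j_n)$, so by Bayes' rule the ratio for entries $n+1,\dots,2n$ is
\[
\frac{(2n+1)f_{2n}(j_{2n})}{(n+1)f_n(j_n)}\le\frac2U,\qquad U:=\frac{f_n(j_n)}{\max f_n}.
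\]
The inequality uses $\max f_{2n}\le\max f_n$, which holds because $f_{2n}=f_n*f_n$. Hence
\[
\PP(E_n\mid h)\le\min\Big\{1,\frac{\alpha_n}{U}\Big\}\le\sqrt{\frac{\alpha_n}{U}},\qquad
\alpha_n:=\frac{2(2n+1)}{K+1}\,2^{-\lfloor n/(2\ell)\rfloor}.
\]

Let $j^*$ be a mode of $f_n$. If $j>j^*$ and $f_n(j)\le\xi f_n(j^*)$, then log-concavity gives $f_n(j+k)\le\xi f_n(j^*+k)$ for all $k\ge0$. The same holds to the left of the mode. So $\PP(U\le\xi)\le2\xi$, which implies $\E[U^{-1/2}]\le3$ and $\PP(E_n)\le3\sqrt{\alpha_n}$.

If $N\ge2n$ but $E_n$ fails, the frequency of \act{Down} exceeds $1/8$ at some length of at least $n$. By Hoeffding's inequality this has probability at most $Ce^{-n/128}$. Since $N\le T$,
\[
\E[N]\le4+4\sum_{1\le n\le T/4}\PP(N\ge2n)\le4+4L+4\sum_{n\ge L}\big(3\sqrt{\alpha_n}+Ce^{-n/128}\big)\le C_0L .
\]

\medskip\noindent\emph{Step 5: He plays \act{Risky} often.}
Suppose he has read fewer than $K$ entries at $x_4$, all \act{Left}, and at least $D$ periods remain. He assigns probability at least $4^{-K}$ to $r\ge3/4$, in which case \act{Risky} pays at least $1$ for every $q$. He could estimate the payoff of \act{Risky} as in Step 1, keep playing it if the estimate exceeds $1/2$, and otherwise stay out. This yields at least $c\,4^{-K}D-CL>0$, so he does not stop.

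Thus $N_R\ge K$ unless $N>T-D\ge T/2$, an event of probability at most $2C_0L/T\le1/2$. So $\E[N_R]\ge K/2\ge L/40$, and we can take $\beta:=1/(40C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: \act{Out} is not subgame-confirmed.}
Consider a self-confirming profile of the subgame at $x_2$, and suppose that \act{Across} has positive probability. If \act{Risky} has positive probability too, then every strategy of player 2 in the support that plays \act{Across} must play \act{Left}. A player 1 who chooses \act{Risky} then has correct beliefs at $x_2$ and $x_4$, and strictly prefers \act{Safe}. So \act{Safe} has probability one. But then a player 2 who chooses \act{Across} knows that it pays $-1$, while \act{Down} pays $0$. Hence \act{Down} has probability one, \act{In} pays $1$, and \act{Out} is not a best reply.

\medskip\noindent\emph{Step 2: Player 2's response.}
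Let $\mathcal K$ be the compact convex set of mixed-strategy profiles in which the probability of \act{Risky} is at least $\beta$ times the probability of entering, and player 2 puts weight at most $1/16$ on \act{Down} and the rest on $(\act{Across},\act{Left})$.

Player 2 never chooses $(\act{Across},\act{Right})$, since $(\act{Across},\act{Left})$ gives the same information and a strictly higher expected payoff. The latter strategy is also at least as informative as \act{Down}. It gives a strictly higher current payoff than \act{Down} when his posterior mean probability of \act{Risky} exceeds $1/(M+1)$, so he then chooses it.

After seeing \act{Risky} in $k_n$ of $n$ entries at $x_3$, this mean is $(k_n+1)/(n+2)$. If the entries are \act{Risky} with probability $\beta$, its infimum over $n$ is almost surely positive. So for all large $M$, the infimum exceeds $1/(M+1)$ with probability at least $15/16$. By a monotone coupling, the same is true for any probability above $\beta$. If player 1 never enters, the mean stays at $1/2>1/(M+1)$. Thus, against any profile in $\mathcal K$, at most $1/16$ of the player 2s choose \act{Down}, for all $\delta$ and $T$.

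\medskip\noindent\emph{Step 3: Conclusion.}
Player 1's problem does not involve $M$. By Step 2 and Lemma \ref{lem:count}, the aggregate response maps $\mathcal K$ into itself when $\delta$ is near one and $T\ge2D$. Brouwer's theorem gives a steady state in $\mathcal K$. In it, the share of player 1s who enter is $\E[N]/T\le C_0L/T$, which vanishes as $T\to\infty$. Taking convergent subsequences shows that \act{Out} is patiently stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Brezzi and Lai(2000)]{bl00}
Brezzi, M. and Lai, T.~L. (2000). Incomplete learning from endogenous data in dynamic allocation. \emph{Econometrica}, 68(6):1511--1516.

\bibitem[Clark et~al.(2022)]{cfh22}
Clark, D., Fudenberg, D., and He, K. (2022). Observability, dominance, and induction in learning models. arXiv:2201.00776.

\bibitem[Diaconis and Freedman(1990)]{df90}
Diaconis, P. and Freedman, D. (1990). On the uniform consistency of Bayes estimates for multinomial probabilities. \emph{Annals of Statistics}, 18(3):1317--1327.

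\bibitem[Fan and Glynn(2021)]{fg21}
Fan, L. and Glynn, P.~W. (2021). The fragility of optimized bandit algorithms. arXiv:2109.13595.

\bibitem[Fudenberg and He(2018)]{fh18}
Fudenberg, D. and He, K. (2018). Learning and type compatibility in signaling games. \emph{Econometrica}, 86(4):1215--1255.

\bibitem[Fudenberg and He(2026)]{fh26}
Fudenberg, D. and He, K. (2026). Patient learning in endogenous environments. arXiv:2611.37896.

\bibitem[Fudenberg and Levine(1993a)]{fl93a}
Fudenberg, D. and Levine, D.~K. (1993a). Self-confirming equilibrium. \emph{Econometrica}, 61(3):523--545.

\bibitem[Fudenberg and Levine(1993b)]{fl93b}
Fudenberg, D. and Levine, D.~K. (1993b). Steady state learning and Nash equilibrium. \emph{Econometrica}, 61(3):547--573.

\bibitem[Fudenberg and Levine(2006)]{fl06}
Fudenberg, D. and Levine, D.~K. (2006). Superstition and rational learning. \emph{American Economic Review}, 96(3):630--651.

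\bibitem[Fudenberg and Mudekereza(2026)]{fm26}
Fudenberg, D. and Mudekereza, F. (2026). Complexity and misspecification. arXiv:2602.15674.

\bibitem[Li and Pan(2026)]{lp26}
Li, Z. and Pan, M. (2026). Rational learning one step off the path. arXiv:2608.05380.

\bibitem[\emph{Off-Path Experimentation}(2026)]{offpath26}
\emph{Off-Path Experimentation and Equilibrium Selection} (2026). arXiv:2612.39646.

\bibitem[Rothschild(1974)]{roth74}
Rothschild, M. (1974). A two-armed bandit theory of market pricing. \emph{Journal of Economic Theory}, 9(2):185--202.

\bibitem[Russo(2021)]{russo21}
Russo, D. (2021). A note on the equivalence of upper confidence bounds and Gittins indices for patient agents. \emph{Operations Research}, 69(1):273--278.

\end{thebibliography}

\end{document}
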